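\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\uCM}{\operatorname{\underline{CM}}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
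\newcommand{\tExt}{\widehat{\mathrm{Ext}}{}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Cok}{Cok}

\begin{document}
\title[Rigid-free singular derived categories]{Rigid-free singular derived categories of canonical 3-folds and maximal modification algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Wemyss proved that a Gorenstein 3-fold with isolated hypersurface singularities is $\Q$-factorial exactly when its singular derived category has no non-zero rigid object. We remove the hypersurface hypothesis for canonical singularities. If a complex Gorenstein 3-fold $X$ has isolated canonical singularities, then $\Dsg(X)$ is rigid-free if and only if $X$ is $\Q$-factorial and a local complete intersection. It follows that an algebra derived equivalent to a crepant partial resolution with such singularities is a maximal modification algebra if and only if the partial resolution has these two properties. One implication proves Dao's conjecture on three-dimensional complete intersections for isolated canonical singularities. The other constructs a non-zero rigid object on every isolated Gorenstein canonical 3-fold singularity that is not a complete intersection.
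\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Smoothness of a variety $X$ is detected by the vanishing of $\Dsg(X)=\mathrm{D^b}(\operatorname{coh}X)/\operatorname{per}(X)$. Iyama and Wemyss \cite{IW} found a similar test for $\Q$-factoriality in dimension three. An object $a$ of a triangulated category is \emph{rigid} if $\Hom(a,a[1])=0$, and the category is \emph{rigid-free} if zero is its only rigid object. For a Gorenstein 3-fold with isolated singularities, they showed that $X$ is locally factorial whenever $\Dsg(X)$ is rigid-free. Using a theorem of Dao \cite{Dao1}, they proved the converse for hypersurface singularities. They left open whether the hypersurface hypothesis is needed \cite[2.12]{IW}, and pointed to Dao's conjecture that complete intersections behave in the same way \cite[4.1]{Dao2}.

Their hypothesis covers Gorenstein terminal singularities. However, crepant partial resolutions of a canonical 3-fold have canonical singularities, and these have unbounded embedding dimension. In this paper we find exactly when $\Dsg(X)$ is rigid-free for isolated singularities in this larger class.

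\subsection{Results on $\Q$-factoriality}
We write $\overline{\Dsg(X)}$ for the idempotent completion of $\Dsg(X)$, and l.c.i.\ for local complete intersection.

\begin{thm}[=\ref{main}]\label{main_intro}
Let $X$ be a Gorenstein 3-fold over $\C$ with isolated canonical singularities.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is l.c.i.\ and locally factorial.
\item[(b)] $X$ is l.c.i.\ and $\Q$-factorial.
\item[(c)] $\Dsg(X)$ is rigid-free.
\item[(d)] $\uCM\O_{X,x}$ is rigid-free for every closed point $x$.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is l.c.i.\ and complete locally factorial.
\item[(b)] $X$ is l.c.i.\ and complete locally $\Q$-factorial.
\item[(c)] $\overline{\Dsg(X)}$ is rigid-free.
\item[(d)] $\uCM\widehat{\O}_{X,x}$ is rigid-free for every closed point $x$.
\end{enumerate}
\end{enumerate}
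\end{thm}

So for canonical singularities the criterion of \cite[1.2]{IW} extends to complete intersections, and no further. The extension has content, because every isolated complete intersection singularity of dimension three occurs on a locally factorial variety \cite{PS}. Theorem \ref{main_intro} comes from two local results, and neither is confined to canonical singularities.

\begin{thm}[=\ref{canonicalsimple}, \ref{ci}]\label{ci_intro}
Let $R=\C[[x_1,\dots,x_5]]/(f_1,f_2)$ be a three-dimensional isolated singularity of embedding dimension five. Suppose that $f_1+\lambda f_2$ defines a simple \textup{(}ADE\textup{)} singularity for general $\lambda\in\C$, as it does whenever $R$ is canonical. Let $M$ be a reflexive $R$-module whose determinant is torsion in $\Cl(R)$. If $\Ext^1_R(M,M)=0$, in particular if $\End_R(M)$ is Cohen--Macaulay, then $M$ is free.
\end{thm}

\begin{thm}[=\ref{construction}, \ref{goodexists}]\label{rigid_intro}
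Let $x$ be an isolated singular point of a Gorenstein 3-fold $X$ over $\C$. Suppose that some hyperplane section through $x$ is minimally elliptic of degree at least five, as happens whenever $x$ is canonical and not a complete intersection. Then $\uCM\widehat{\O}_{X,x}$ contains a non-zero rigid object whose class in the Grothendieck group is zero.
\end{thm}

The vanishing of the class is what lets the object descend to $\Dsg(X)$, even when $X$ is locally factorial.

\subsection{Results on MMAs}
Let $R$ be a normal Gorenstein domain. A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is Cohen--Macaulay. If $\operatorname{add}M$ is maximal subject to this, then $\End_R(M)$ is a \emph{maximal modification algebra} (=MMA). The next result removes the hypersurface hypothesis from \cite[1.6]{IW} for canonical singularities.

\begin{thm}[=\ref{MMA}]\label{MMA_intro}
Let $f\colon Y\to\Spec R$ be a projective birational morphism of Gorenstein 3-folds over $\C$, where $Y$ has isolated canonical singularities. Suppose that $Y$ is derived equivalent to a ring $\Lambda$. Then $\Lambda$ is an MMA of $R$ if and only if $f$ is crepant and $Y$ is a $\Q$-factorial local complete intersection.
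\end{thm}

\subsection{Methods and earlier work}
Dao proved the analogue of \ref{ci_intro} for hypersurfaces using Hochster's theta pairing \cite{Dao1,Dao2}. \v{C}esnavi\v{c}ius \cite{Ces} treated complete intersections of dimension at least four by lifting, which is obstructed in dimension three. In codimension two the analogue of theta is the higher Herbrand difference \cite{CD}. It vanishes for isolated singularities over $\C$ \cite{Walker}, but this only shows that \emph{two} consecutive zero Ext groups force the later ones to vanish.

We use the next term in the asymptotics of Ext. This term is not additive, but it satisfies an inequality on triangles. We transfer it to the generic hypersurface of the pencil, an idea familiar from \cite{BW}. There a minimum principle, in the style of \cite{HPR}, determines its sign.

Non-trivial modifying modules are known on quotient singularities and on cones over del Pezzo surfaces \cite{VdB,NV}. Those constructions rely on a group action or a grading, and \ref{rigid_intro} has neither available. We start instead with a module on a hyperplane section, obtained from a bundle on the fundamental cycle as in Kahn's correspondence \cite{Kahn}. We lift it until it meets an obstruction in the sense of \cite{ADS}, and we show that the obstructed lift is rigid on the 3-fold. For a cone this is a version of the Lazarsfeld--Mukai construction \cite{Laz}. Most of the work lies in finding a suitable bundle when the fundamental cycle is not reduced.

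\subsection{Limitations}
We work over $\C$, and we keep the assumption of \cite{IW} that the singularities are isolated. For non-canonical singularities we prove nothing beyond \ref{ci_intro} and \ref{rigid_intro}. In particular, we do not characterize rigid-freeness for arbitrary isolated Gorenstein singularities.

\medskip\noindent
{\bf Conventions.} A 3-fold is a normal, integral, separated, three-dimensional scheme of finite type over $\C$ with enough locally free sheaves, as in \cite{IW}. Results of \cite{IW} are numbered as in the arXiv version. Modules are finitely generated, and $\CM A$ is the category of maximal Cohen--Macaulay $A$-modules. Curves are projective and Cohen--Macaulay, and may be non-reduced.

\section{Preliminaries}

\subsection{Singular derived categories}
For a Gorenstein local ring $A$ we identify $\Dsg(A)$ with $\uCM A$ \cite{Buch}, and put $\tExt^i_A(M,N)=\Hom_{\Dsg(A)}(M,N[i])$. If $M\in\CM A$ and $N$ is a module, this is $\Ext^i_A(M,N)$ for $i>0$ and $\uHom_A(M,N)$ for $i=0$. If moreover $M$ is free on the punctured spectrum and $d=\dim A$, then Auslander--Reiten duality \cite{Aus,Buch} gives a functorial isomorphism
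\begin{equation}\label{AR}
\tExt^i_A(M,N)\cong D\,\tExt^{d-1-i}_A(N,M),
\end{equation}
where $D$ is Matlis duality. We use the following three results.

\begin{thm}[{\cite[1.1, 1.2]{IW}}]\label{IWthm}
Let $X$ be a Gorenstein 3-fold with isolated singularities $x_1,\dots,x_n$. The functors
\[
\Dsg(X)\to\bigoplus_i\uCM\O_{X,x_i}\to\bigoplus_i\uCM\widehat{\O}_{X,x_i}
\]
are fully faithful, and they identify the last category with $\overline{\Dsg(X)}$. If $\Dsg(X)$ is rigid-free, then $X$ is locally factorial. If $\overline{\Dsg(X)}$ is rigid-free, then $X$ is complete locally factorial.
\end{thm}

\begin{thm}[{\cite[1.1]{Dao2}}]\label{Dao}
Over a three-dimensional isolated hypersurface singularity, a rigid maximal Cohen--Macaulay module with torsion determinant is free.
\end{thm}

\begin{thm}[{\cite[2.1]{Th}}]\label{Thomason}
Let $\cT_0$ be a strictly full triangulated subcategory of an essentially small triangulated category $\cT$. Suppose that every object of $\cT$ is a summand of an object of $\cT_0$. Then $a\in\cT$ belongs to $\cT_0$ if and only if $[a]$ lies in the image of $K_0(\cT_0)\to K_0(\cT)$.
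\end{thm}

Next let $f\in A$ be a non-zero-divisor and a non-unit, and put $B=A/(f)$. Lift a free resolution of a $B$-module $M$ to a sequence of maps $\tilde d$ of free $A$-modules. Then $\tilde d^2/f$ defines the Eisenbud operator $\chi=\chi_M\in\Ext^2_B(M,M)$ \cite{Eis,AS}. Restriction $\Dsg(B)\to\Dsg(A)$ has left adjoint $B\otimes^{\mathbf L}_A-$, and $\chi$ is, up to sign, the last map in the triangle $M[1]\to B\otimes^{\mathbf L}_AM\to M\to M[2]$. This gives the long exact sequence
\begin{equation}\label{change}
\tExt^{i-2}_B(M,N)\xrightarrow{\chi}\tExt^i_B(M,N)\to\tExt^i_A(M,N)\to\tExt^{i-1}_B(M,N)\xrightarrow{\chi}\tExt^{i+1}_B(M,N).
\end{equation}

\subsection{Grothendieck groups}
For a normal local domain $A$, the kernel of $(\operatorname{rank},\det)\colon G_0(A)\to\Z\oplus\Cl(A)$ is generated by the classes $[A/\p]$ with $\p$ of height at least two. If $\dim A>0$, the class of the residue field is torsion.

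\begin{lemma}\label{additive}
Let $R$ be a three-dimensional complete normal local $\C$-algebra with residue field $\C$. Let $g\colon G_0(R)\to\Z$ be a homomorphism with $g(R)=0$. Then $g(M)=0$ for every $M$ with torsion determinant.
\end{lemma}
\begin{proof}
It suffices to show that $g(R/\p)=0$ when $\dim R/\p=1$. Choose a height one prime inside $\p$, let $S$ be the normalization of the corresponding quotient of $R$, and let $\p'\subset S$ lie over $\p$. Then $g(S/\p')$ is a positive multiple of $g(R/\p)$.

On $G_0(S)$, the function $g-g(S)\operatorname{rank}$ factors through $\Cl(S)$. Since $S$ is a complete normal surface singularity, $\Cl(S)$ has a divisible subgroup of finite index, namely $\Pic^0$ of a resolution \cite{Mum}. So this function is zero, and $g(S/\p')=0$.
\end{proof}

\subsection{Minimally elliptic singularities}\label{minell}
Let $(S,\m)$ be a complete normal surface singularity over $\C$, with minimal resolution $\pi\colon W\to\Spec S$ and fundamental cycle $Z$. It is \emph{minimally elliptic} if $\chi(\O_Z)=0$ and $\chi(\O_B)>0$ for all cycles $0<B<Z$. Its \emph{degree} is $k=-Z^2$. If $k\le3$ then $S$ is a hypersurface, and we assume that $k\geq4$. Put $\cH=\O_W(-Z)$ and $H=\cH|_Z$. We use the following facts from \cite{Laufer}, \cite[Ch.~4]{Reid2} and \cite[2.8]{Wahl}.
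\begin{enumerate}
\item[(E1)] $S$ is Gorenstein of multiplicity $k$ and embedding dimension $k$. We have $\omega_W\cong\cH$, $\omega_Z\cong\O_Z$ and $h^0(\O_Z)=h^1(\O_Z)=1$, and $H$ is globally generated.
\item[(E2)] The blowup $W'$ of $\m$ is obtained from $W$ by contracting the $(-2)$-curves. Its exceptional divisor $C\subset\PP^{k-1}$ is a non-degenerate arithmetically Gorenstein curve of degree $k$, cut out by quadrics. The derived pushforward of $\O_Z$ is $\O_C$, and $H$ is the pullback of $\O_C(1)$, which we also call $H$.
\end{enumerate}
Thus $\omega_C\cong\O_C$, and every proper subcurve $B$ of $Z$ or $C$ has $H^1(\O_B)=0$. Since $W'$ has Du Val singularities, \emph{$C$ has embedding dimension at most three at every point}. The curve embedding theorem \cite[1.1]{CFHR} and its proof give the following.
\begin{enumerate}
\item[(E3)] Let $L$ be a nef line bundle on $Z$ or $C$, of degree $d=\chi(L)$. If $d\geq1$ then $H^1(L)=0$, and if $d\geq2$ then $L$ is globally generated.
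\end{enumerate}
If $F$ is a coherent sheaf on $Z$ with $H^1(F)=0$, then $H^1(F\otimes H^n)=0$ for all $n\ge0$, since $H$ has a section with finitely many zeros. With the theorem on formal functions, this has three consequences. Every vector bundle on $Z$ extends to $W$. Restriction gives $\Pic W\cong\Pic Z$. Finally, a bundle $\mathcal F$ on $W$ with $H^1(\mathcal F|_Z)=0$ has $H^1(W,\mathcal F\otimes\cH^n)=0$ for all $n\geq0$.

\section{Complete intersections}

In this section $R=\C[[x_1,\dots,x_5]]/(f_1,f_2)$ is a three-dimensional isolated singularity, with $f_1,f_2\in(x_1,\dots,x_5)^2$. We say that $R$ has \emph{simple general member} if $f_1+\lambda f_2$ defines an ADE singularity for all but finitely many $\lambda\in\C$.

\begin{prop}\label{canonicalsimple}
If $R$ is the complete local ring of a canonical 3-fold singularity, then it has simple general member.
\end{prop}
\begin{proof}
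We may take $f_1,f_2$ to be regular functions on a smooth 5-fold $V$. Write $\tilde\alpha$ for the minimal exponent. By \cite[1.1, 1.7]{CDMO}, the singularities of $\{f_1=f_2=0\}$ are rational if and only if $\tilde\alpha(y_1f_1+y_2f_2)>2$ on $V\times(\mathbb A^2\setminus0)$. By \cite[1.2(ii)]{CDMO}, restriction to a general fibre over $\mathbb A^2\setminus0$ preserves local minimal exponents. So $\tilde\alpha(f_1+\lambda f_2)>2$ for general $\lambda$, and this singularity is isolated by Bertini's theorem.

An isolated singularity that is not simple deforms to one of type $P_8$, $X_9$ or $J_{10}$ \cite{AGV}. In five variables these have minimal exponent $2$. By semicontinuity \cite{St}, a non-simple isolated singularity in five variables therefore has $\tilde\alpha\le2$.
\end{proof}

\subsection{The generic hypersurface}
From now on assume that $R$ has simple general member.

\begin{lemma}\label{minimum}
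Let $\cT$ be a Hom-finite Krull--Schmidt triangulated category over a field, with finitely many indecomposable objects. Suppose that $\cT$ is rigid-free. Let $\varphi$ be a real function on isomorphism classes that is additive on direct sums and satisfies $\varphi(b)\le\varphi(a)+\varphi(c)$ for every triangle $a\to b\to c\to a[1]$. Then $\varphi\geq0$. In particular $K_0(\cT)$ is finite.
\end{lemma}
\begin{proof}
Let $g$ be the sum of the indecomposables, and put $\rho(a)=\dim\Hom(g,a)$. Choose an indecomposable $a$ that minimizes $\varphi/\rho$, and call the minimum $\mu$. There is a non-split triangle $a\to b\to a\to a[1]$, and for it $\rho(b)<2\rho(a)$. Since $\mu\rho(b)\le\varphi(b)\le2\varphi(a)=2\mu\rho(a)$, we get $\mu\geq0$. Applying this to $\pm\varphi$ shows that the finitely generated group $K_0(\cT)$ has no non-zero map to $\Z$.
\end{proof}

Now let $\lambda$ be an indeterminate, and put
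\[
K=\C(\lambda),\qquad A=K[[x_1,\dots,x_5]]/(f_1+\lambda f_2),\qquad R_K=A/(f_2),\qquad \cT=\uCM A.
\]
Having a given ADE type is a constructible condition on a finite jet, so $A$ becomes an ADE singularity over $\overline K$. Finite CM type descends \cite[10.1]{LW}, so $\cT$ has finitely many indecomposables. On $\cT$ we have $[2]\cong\mathrm{id}$, so \eqref{AR} with $d=4$ gives $\Hom(a,a[1])\cong D\Hom(a,a)$. Thus \ref{minimum} applies to $\cT$.

Let $\Phi\colon\Dsg(R)\to\cT$ be base change to $R_K$ followed by restriction to $A$. Let $\chi_1,\chi_2$ be the Eisenbud operators of $f_1,f_2$. The operators of $f_1+\lambda f_2$ and $f_2$ are then $\chi_1$ and $\chi=\chi_2-\lambda\chi_1$. Hence $\Phi$ sends $\chi_1$ to the periodicity isomorphism of $\cT$, and it sends $\chi_2$ to $\lambda$ times this isomorphism.

For $M,N\in\Dsg(R)$ put $E^i=\tExt^i_R(M,N)$ and $\beta_i=\beta_i(M,N)=\dim_\C E^i$. Then \eqref{change} reads
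\begin{equation}\label{generic}
E^{i-2}\otimes K\xrightarrow{\chi}E^i\otimes K\to\Hom_\cT(\Phi M,\Phi N[i])\to E^{i-1}\otimes K\xrightarrow{\chi}E^{i+1}\otimes K.
\end{equation}
The module $\bigoplus_{i\geq0}E^i$ is killed by a power of the maximal ideal, so by \cite{Gul} it is finitely generated over $\C[\chi_1,\chi_2]$. After tensoring with $K$, its associated primes are extended from $\C[\chi_1,\chi_2]$, and only the irrelevant one contains $\chi$. Therefore \emph{$\chi$ is injective in large degrees}.

\begin{lemma}\label{full}
\textup{(1)} For every $u\colon\Phi M\to\Phi N$ there are $j\geq0$ and $w\colon M\to N[2j]$ such that $\Phi(w)$ is $u$ followed by an isomorphism.\\
\textup{(2)} The essential image $\cT_0$ of $\Phi$ is a triangulated subcategory, and there is $e>0$ with $a^{\oplus e}\in\cT_0$ for all $a\in\cT$.
\end{lemma}
\begin{proof}
(1) For large $i$, \eqref{generic} shows that $\chi_1^iu$ comes from $E^{2i}\otimes K$. Clearing denominators gives $g(\lambda)\chi_1^iu=\sum_{l=0}^s\lambda^l\Phi(e_l)$, with $g\neq0$ and $e_l\in E^{2i}$. Take $w=\sum_l\chi_1^{s-l}\chi_2^le_l$. Then $\Phi(w)=g(\lambda)\chi_1^{i+s}u$.

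(2) By (1), $\cT_0$ is closed under cones. It contains the residue field, which generates $\cT$ as a thick subcategory \cite[3.7]{IW}. Since $K_0(\cT)$ is finite, \ref{Thomason} gives the last claim.
\end{proof}

\subsection{The Herbrand difference}
Let $r_i=r_i(M,N)$ be the rank of $\chi\colon E^{i-2}\otimes K\to E^i\otimes K$.

\begin{lemma}\label{Herbrand}
\textup{(1)} For $i\gg0$ we have $\beta_{2i}-\beta_{2i+1}=r_2-\beta_1$. Call this integer $h(M,N)$.\\
\textup{(2)} For every triangle $N'\to N\to N''\to N'[1]$ we have $h(M,N)\geq h(M,N')+h(M,N'')$. Equality holds if the numbers $\beta_i(M,N'')$ are bounded.\\
\textup{(3)} If $\Phi N=0$ and $M$ has torsion determinant, then the $\beta_i(M,N)$ are bounded and $h(M,N)=0$.
\end{lemma}
\begin{proof}
(1) The function $a\mapsto\dim\Hom(\Phi M,a)-\dim\Hom(\Phi M,a[1])$ is additive on triangles in $\cT$. It is zero because $K_0(\cT)$ is finite. So the dimension of the middle term of \eqref{generic} is independent of $i$. This dimension is $q_i+q_{i-1}$, where $q_i=\beta_i-r_{i+1}$, and hence $q_{2i+1}=q_1$. For large $i$ we have $r_{2i+2}=\beta_{2i}$, which gives (1).

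(2) Let $\kappa_i$ be the rank of the connecting map $\tExt^i(M,N'')\to\tExt^{i+1}(M,N')$. The long exact sequence gives
\[
h(M,N')+h(M,N'')-h(M,N)=\kappa_{2i-1}-\kappa_{2i+1}\qquad(i\gg0).
\]
The left side is constant and every $\kappa_i$ is non-negative. So the constant is at most zero, and it is zero if the $\kappa_i$ are bounded.

(3) By \eqref{generic}, $\beta_i(M',N)$ is 2-periodic in $i$ for every $M'$. The computation in (2), made in the first variable, shows that $h(-,N)$ is additive on triangles. Now apply \ref{additive}.
\end{proof}

\begin{thm}\label{ci}
Suppose that $R$ has simple general member. Let $M$ be a reflexive $R$-module with torsion determinant and $\Ext^1_R(M,M)=0$. Then $M$ is free.
\end{thm}
\begin{proof}
First suppose that $M\in\CM R$. We claim that $h(M,N)$ depends only on the isomorphism class of $\Phi N$. If $\Phi N\cong\Phi N'$, then \ref{full}(1) gives a map $N\to N'[2j]$ whose cone is killed by $\Phi$. By \ref{Herbrand}(2) and (3) we get $h(M,N)=h(M,N'[2j])=h(M,N')$, as claimed.

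So $\varphi(\Phi N)=-h(M,N)$ defines a function on $\cT_0$, additive on direct sums. By \ref{full}(1), every triangle in $\cT_0$ has the same three terms, up to isomorphism, as the image of a triangle in $\Dsg(R)$. By \ref{Herbrand}(2), $\varphi$ satisfies the inequality of \ref{minimum} on $\cT_0$. Extend it to $\cT$ by $\varphi(a)=\varphi(a^{\oplus e})/e$. Then \ref{minimum} gives $h(M,M)\le0$.

Since $\beta_1(M,M)=0$, \ref{Herbrand}(1) now gives $r_2(M,M)=0$. Thus $\chi_2-\lambda\chi_1$ kills $\mathrm{id}_M$, and so both $\chi_1$ and $\chi_2$ vanish in $\Ext^2_R(M,M)$. They then act as zero on $\Ext^*_R(M,\C)$, which is finitely generated over $\C[\chi_1,\chi_2]$. Hence $M$ has finite projective dimension, and so it is free.

In general $M$ has depth at least two, so there is an exact sequence $0\to F\to M'\to M\to0$ with $F$ free and $M'\in\CM R$. The group $\Ext^1(M',M')\cong\Ext^1(M',M)$ is a quotient of $\Ext^1(M,M)=0$. So $M'$ is free, and $M$ has projective dimension at most one. By Nakayama's lemma, $\Ext^1(M,M)=0$ forces $M$ to be free.
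\end{proof}

Modifying modules over an isolated three-dimensional singularity have $\Ext^1(M,M)=0$ \cite[2.7(2)]{IW}, so this completes the proof of \ref{ci_intro}.

\section{Rigid objects from hyperplane sections}

Let $x$ be an isolated singular point of a Gorenstein 3-fold $X$, and put $R=\widehat\O_{X,x}$. In this section $t\in\O_{X,x}$ is such that $S=R/(t)$ is minimally elliptic of degree $k\geq5$. We use the notation of \S\ref{minell}.

\subsection{Obstructed lifts}
Put $R_n=R/(t^n)$. A \emph{lift} of $N\in\CM S$ to $R_n$ is an $R_n$-module $\Nt$, flat over $\C[t]/(t^n)$, with $\Nt/t\Nt=N$. A lift is maximal Cohen--Macaulay and is free on the punctured spectrum.

Let $\delta$ be a derivation of a ring, not necessarily $\C$-linear, and let $N$ be a module. The action $r(a,b)=(ra+\delta(r)b,rb)$ on $N\oplus N$ defines a self-extension of $N$. Its class $\at_\delta(N)\in\Ext^1(N,N)$ is the \emph{Atiyah class}. It vanishes exactly when $\delta$ lifts to an endomorphism of $N$ satisfying the Leibniz rule. The same definition applies to vector bundles.

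\begin{prop}\label{lift}
Let $N\in\CM S$ with $\uEnd_S(N)=\C$. Suppose that $\at_\delta(N)\neq0$ for some derivation $\delta$ of $R$ with $\delta(t)=0$. Then some lift $\Nt$ of $N$ to some $R_n$ is a non-zero rigid object of $\Dsg(R)$.
\end{prop}
\begin{proof}
By \eqref{AR}, $\Ext^1_S(N,N)$ is one-dimensional, so it is spanned by $\at_\delta(N)$.

\emph{Step 1. Some lift does not lift further.} Otherwise, taking a limit gives $M\in\CM R$ with $M/tM=N$. In the exact sequence
\[
\uEnd_R(M)\to\uEnd_S(N)\to\Ext^1_R(M,M)\xrightarrow{t}\Ext^1_R(M,M)
\]
the first map is onto. Since $\Ext^1_R(M,M)$ has finite length, it is zero. But $\at_\delta(M)$ reduces to $\at_\delta(N)\neq0$, a contradiction.

Fix a lift $\Nt$ to $R_n$ that does not lift to $R_{n+1}$. Let $\chi\in\Ext^2_{R_n}(\Nt,\Nt)$ be the Eisenbud operator of $t^n\in R$. Its image $\bar\chi$ in $\Ext^2_{R_n}(\Nt,N)=\Ext^2_S(N,N)$ is non-zero. Indeed, if $\tilde d^2/t^n\equiv\tilde ds+s\tilde d$ modulo $t$, then $\tilde d-t^ns$ squares to zero modulo $t^{n+1}$, and so defines a lift to $R_{n+1}$.

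\emph{Step 2. Composition with $\chi$ is injective on $\uEnd_{R_n}(\Nt)$.} We have $\tExt^i_{R_n}(\Nt,N)=\tExt^i_S(N,N)$ for $i\geq0$. For $i=0$ this uses the surjectivity of $\Hom(\Nt,R_n)\to\Hom_S(N,S)$, which holds because $\Ext^1_{R_n}(\Nt,S)=\Ext^1_S(N,S)=0$. Now argue by induction on $j\le n$, using the sequences
\[
0\to\Nt/t^{j-1}\Nt\xrightarrow{t}\Nt/t^j\Nt\to N\to0.
\]
We find that the $\C[t]$-modules $\tExt^0(\Nt,\Nt/t^j\Nt)$ and $\Ext^1(\Nt,\Nt/t^j\Nt)$ are generated by the images of $\mathrm{id}_{\Nt}$ and $\at_\delta(\Nt)$ respectively.

In particular $\Ext^1(\Nt,\Nt)\to\Ext^1(\Nt,\Nt/t^{n-1}\Nt)$ is onto. Hence the map $\Ext^2(\Nt,N)\to\Ext^2(\Nt,\Nt)$ induced by $t^{n-1}\colon N\to\Nt$ is injective. It sends $\bar\chi$ to $t^{n-1}\chi$, so $t^{n-1}\chi\neq0$. Since $\uEnd(\Nt)$ is generated by the identity over $\C[t]/(t^n)$, composition with $\chi$ on either side is injective on it.

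\emph{Step 3. $\Nt$ is rigid in $\Dsg(R)$.} By \eqref{change} there is an exact sequence
\[
\tExt^{-1}_{R_n}\xrightarrow{\chi}\tExt^1_{R_n}\to\tExt^1_R\to\tExt^0_{R_n}\xrightarrow{\chi}\tExt^2_{R_n},
\]
with every term evaluated at $(\Nt,\Nt)$. The last map is injective by Step 2. By \eqref{AR} with $d=2$, the first map is dual to composition with $\chi$ on $\tExt^0_{R_n}$. So it is onto, and $\tExt^1_R(\Nt,\Nt)=0$.

\emph{Step 4. $\Nt$ is non-zero in $\Dsg(R)$.} Otherwise $\chi\colon\Nt\to\Nt[2]$ is an isomorphism in $\Dsg(R_n)$. The Betti numbers $b_i$ of $N$ over $S$ are those of $\Nt$ over $R_n$, so they are eventually 2-periodic. They are non-zero because $N$ is not free.

Reduce modulo a general system of parameters. By (E1), $S$ becomes an Artinian Gorenstein ring with Hilbert function $(1,k-2,1)$. For $i\ge1$, the $i$th syzygy of the reduction of $N$ has $b_i$ generators, and its radical lies in the socle of a free module of rank $b_{i-1}$. So its length is at most $b_i+b_{i-1}$. Hence $kb_i\le b_{i-1}+2b_i+b_{i+1}$. Adding two consecutive inequalities and using periodicity gives $k\le4$, a contradiction.
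\end{proof}

\subsection{Good bundles}
For a globally generated vector bundle $E$ on a curve, let $\sK_E$ be the kernel of $H^0(E)\otimes\O\to E$.

\begin{defin}\label{good}
Consider vector bundles on a curve with a given line bundle $H$. A pair $(E,E')$ is \emph{good} if $E$ is globally generated and
\[
H^1(E)=H^1(E'^\vee\otimes H)=H^1(\sK_E\otimes E'^\vee\otimes H)=0.
\]
A bundle $E$ is \emph{good} if $(E,E)$ is a good pair and $\End(E)=\C$.
\end{defin}

Given the other conditions, the last vanishing says that $H^0(E)\otimes H^0(E'^\vee\otimes H)\to H^0(E\otimes E'^\vee\otimes H)$ is onto. All these conditions are open in flat families.

\begin{lemma}\label{modules}
Let $E,E'$ be good bundles on $Z$, with extensions $\cE,\cE'$ to $W$. Put $N=H^0(\cE)$ and $N'=H^0(\cE')$. Then $N,N'\in\CM S$. If $(E,E')$ is a good pair, then $\dim\uHom_S(N',N)\le\dim\Hom(E',E)$.
\end{lemma}
\begin{proof}
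The group $H^1_Z(\cE)$ is dual to $H^1(\cE^\vee\otimes\cH)=0$. So $N=H^0(W\setminus Z,\cE)$ is reflexive, and likewise $N'$. Since $H^1(\cE\otimes\cH)=0$, a basis of $H^0(E)$ lifts to a surjection $\O_W^h\to\cE$. Its kernel $\mathcal K$ restricts to $\sK_E$. Thus $\cE=\pi^*N/\text{torsion}$, similarly for $\cE'$, and so $\Hom_S(N',N)=\Hom(\cE',\cE)$.

A map that vanishes on $Z$ is a section of $\cE\otimes\cE'^\vee\otimes\cH$. Since $H^1(\mathcal K\otimes\cE'^\vee\otimes\cH)=0$, it factors through $\cH^{\oplus h}\subset\O_W^h$. The corresponding map $N'\to N$ therefore factors through $S^h$.
\end{proof}

\begin{thm}\label{construction}
If $Z$ carries a good bundle, then $\Dsg(R)$ contains a non-zero rigid object whose class in $K_0(\Dsg(R))$ is zero.
\end{thm}
\begin{proof}
Let $E$ be good of rank $r$, with extension $\cE$ to $W$. The group $G=\Pic^0Z$ is connected, one-dimensional and divisible, and it has finite index in $\Cl(S)$. For $a\in G$ let $L_a$ be the corresponding line bundle on $W$. Put $\cE_a=\cE\otimes L_a$, $E_a=\cE_a|_Z$ and $N_a=H^0(\cE_a)$.

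By openness, $E_a$ is good for general $a$, and $(E_a,E_b)$ is a good pair for general $(a,b)$. Also $\Hom(E,E_a)=0$ for general $a$. If not, then by semicontinuity $\dim\Hom(E,E_a)=1$ for all $a$ near zero. The identity of $E$ then extends to first order, so $\xi\cdot\mathrm{id}_E=0$ in $\Ext^1(E,E)$ for a generator $\xi$ of $H^1(\O_Z)$. But this class has trace $r\xi\neq0$.

Choose $c\in G$ such that $(\det\cE)^{3}\otimes L_c^r$ is torsion in $\Cl(S)$. Choose a countable algebraically closed field $\kk\subset\C$ over which $X$, $x$, $t$, the resolution of $\{t=0\}$, $E$ and $c$ are defined. Take $(a_1,a_2)\in G\times G$ generic over $\kk$, and put $a_3=c-a_1-a_2$. Then $(a_i,a_j)$ is generic over $\kk$ whenever $i\neq j$. Write $N_i=N_{a_i}$. By \ref{modules},
\begin{equation}\label{orthogonal}
\dim\uEnd_S(N_i)\le1,\qquad\uHom_S(N_i,N_j)=0\quad(i\neq j).
\end{equation}

A derivation $\delta$ of $\C$ over $\kk$ acts compatibly on $R$, $W$ and $Z$, and it kills $t$. The class $\at_\delta(L_{a_i}|_Z)\in H^1(\O_Z)=\operatorname{Lie}G$ is the translate of the tangent vector to $G$ at $a_i$ defined by $\delta$. Since $a_i$ is transcendental over $\kk$, we can choose $\delta=\delta_i$ so that this class is non-zero. As $E$ is defined over $\kk$, we have $\at_\delta(\det E_{a_i})=r\at_\delta(L_{a_i}|_Z)\neq0$. Hence $\at_\delta(\det\cE_{a_i})\neq0$ in $H^1(\O_W)$.

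By Grauert--Riemenschneider vanishing, $H^1(\O_W)$ injects into $H^1(W\setminus Z,\O)$. So $\delta$ does not lift to $\det N_i$ on the punctured spectrum, and therefore $\at_\delta(N_i)\neq0$. In particular $N_i$ is not free, and $\uEnd_S(N_i)=\C$.

By \ref{lift}, each $N_i$ has a lift $\Nt_i$ to some $R_{n_i}$ that is non-zero and rigid in $\Dsg(R)$. For $i\neq j$, \eqref{orthogonal} and \eqref{AR} give $\tExt^0_S(N_i,N_j)=\tExt^1_S(N_i,N_j)=0$. So $\tExt^1_R(N_i,N_j)=0$ by \eqref{change}. Since $\Nt_i$ is filtered by $n_i$ copies of $N_i$, the object
\[
T=\Nt_1^{\oplus n_2n_3}\oplus\Nt_2^{\oplus n_1n_3}\oplus\Nt_3^{\oplus n_1n_2}
\]
is rigid, and its class is $n_1n_2n_3[N_1\oplus N_2\oplus N_3]$.

By the choice of $c$, the $S$-module $N_1\oplus N_2\oplus N_3$ has torsion determinant. Its class is therefore torsion in $G_0(S)/\Z[S]$. Since $[S]=0$ in $G_0(R)$, the class of $T$ is torsion, and a direct sum of copies of $T$ has class zero.
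\end{proof}

\section{Existence of good bundles}

This section concerns only surfaces. We keep the notation of \S\ref{minell}.

\begin{thm}\label{goodexists}
The fundamental cycle of a minimally elliptic singularity of degree $k\geq5$ carries a good bundle.
\end{thm}

By (E2), a good bundle on $C$ pulls back to a good bundle on $Z$. We treat $k=5$ in \ref{five}. In \ref{reduce} we reduce to the case where every component of $C$ is non-reduced. By \ref{linebundle} there is then a good line bundle, unless $C$ is a multiple line. That last case is settled in \ref{multipleline} and \ref{toric}.

\subsection{Degree five and reduced components}

\begin{lemma}\label{five}
If $k=5$, then $C$ carries a good bundle.
\end{lemma}
\begin{proof}
By \cite{BE}, $C\subset\PP^4$ is defined by the $4\times4$ Pfaffians of a skew $5\times5$ matrix of linear forms. If this matrix vanished at a point, then $C$ would be a cone of embedding dimension four at that point. So the matrix embeds $\PP^4$ in $\PP^9$, and $C$ is the intersection of $\Gr(2,5)$ with five hyperplanes.

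Let $\cU$ and $\mathcal Q$ be the tautological subbundle and quotient bundle. Bott's theorem gives the following for $0\le j\le5$.
\begin{itemize}
\item $\cU^\vee(-j)$ is acyclic, except for $H^0(\cU^\vee)=\C^5$.
\item $S^2\cU^\vee(-1-j)$ is acyclic.
\item $\mathcal Q^\vee\otimes\cU^\vee(-j)$ is acyclic, except for an $H^1$ when $j=1$.
\end{itemize}
(After adding $\rho$, the weights are $(6-j,4-j,3,2,1)$, $(6-j,3-j,3,2,1)$ and $(6-j,4-j,4,2,1)$.) Put $E=\cU^\vee|_C$, so that $E^\vee\otimes H\cong E$. The Koszul resolution of $\O_C$ gives $H^0(E)=\C^5$, $H^1(E)=0$ and $\End(E)=\C$. It also gives $\sK_E=\mathcal Q^\vee|_C$ and $H^1(\sK_E\otimes E)=0$.
\end{proof}

\begin{lemma}\label{reduce}
Suppose that $k\geq6$, that $C$ is generically reduced along some component, and that \ref{goodexists} holds in degree $k-1$. Then $Z$ carries a good bundle.
\end{lemma}
\begin{proof}
There is a smooth point $p$ of $Z$ on a component where $H$ has positive degree. Take an analytic neighbourhood of $Z$ in a resolution, and coordinates $(u,v)$ at $p$ with $Z=\{v=0\}$. Remove the part where $|u|$ is very small, and glue in a bidisc with coordinates $(u,v')$, where $v'=uv$. After shrinking, this gives a smooth surface containing the same scheme $Z$, now with conormal bundle $H(-p)$.

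This bundle is nef of degree $k-1>0$. So $Z$ is contractible by Grauert's criterion, and by adjunction it contains no $(-1)$-curve. The new fundamental cycle is at most $Z$, because $Z$ is anti-nef. If it were smaller it would have $\chi>0$, and Artin's criterion would make the singularity rational, contrary to $h^1(\O_Z)=1$. So $Z$ is the fundamental cycle of a minimally elliptic singularity of degree $k-1$.

Hence $Z$ has a bundle that is good with respect to $H(-p)$. It is also good with respect to $H$, since $H^1(F(-p))\to H^1(F)$ is onto for every bundle $F$.
\end{proof}

\emph{For the rest of this section, assume that $k\geq6$ and that every component of $C$ has multiplicity at least two.}

\subsection{Line bundles}

\begin{lemma}\label{onecondition}
Let $L,L'$ be nef line bundles on $C$, each of degree at least two, with $L\otimes L'=H$. If $L$ is not good, then every finite divisor $D\in|L|$ imposes exactly one condition on $H^0(L')$.
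\end{lemma}
\begin{proof}
Put $V=H^0(L)$ and $V'=H^0(L')$. By (E3), the only way for $L$ not to be good is that $V\cdot V'\neq H^0(H)$. Let $s\in V$ define $D$, and choose $s'\in V'$ vanishing nowhere on $D$. Since $H^0(H)/sV'=H^0(H|_D)$, we have $V|_D\cdot V'|_D\neq H^0(H|_D)$.

Now $V|_D$ is the kernel of $H^0(L|_D)\to H^1(\O_C)$. Under the duality between $L|_D\cong\omega_D$ and $\O_D$, it is the hyperplane that annihilates the constants. So $V|_D\cdot V'|_D=V|_D\cdot s'$, and every function in $V'|_D/s'$ preserves this hyperplane. Dually, every such function preserves the constants, and so is constant.
\end{proof}

\begin{prop}\label{linebundle}
If $C$ is not supported on a single line, then it carries a good line bundle.
\end{prop}
\begin{proof}
For a component $\Gamma$ of multiplicity $m$, let $L$ have degree one on $\Gamma$ and degree zero on the other components. A small transversal section at a general point of $\Gamma$ gives such a bundle. Put $L'=H\otimes L^{-1}$. Then $L$ and $L'$ are nef, of degrees $d=m$ and $d'=k-m$, and both degrees are at least two.

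Suppose first that $H\cdot\Gamma\geq2$ for some $\Gamma$. Then $L'\otimes L^{-1}$ is nef and $d'\geq3$. If this bundle is numerically trivial, we may choose $L$ so that it is trivial, because $\Pic^0C$ is divisible. Then $h^0(L'\otimes L^{-1})=\max(d'-d,1)\le d'-2$, and $L$ is good by \ref{onecondition}.

So assume that all components are lines, and that no $L$ as above is good. Fix $\Gamma$, and let $A=m\Gamma$ and $A'=C-A$, as Weil divisors on $W'$. Note that $L'$ has degree zero on $\Gamma$, and that $L'$ is not good either.

A section of $L'$ that vanishes on a general $D\in|L|$ vanishes on $\Gamma$. By \ref{onecondition}, the sections vanishing on $D$ therefore form a hyperplane $V'_0\subset H^0(L')$ independent of $D$. The general fibres of a finite flat map $A\to\PP^1$, given by a pencil in $|L|$, are such divisors. So $V'_0$ vanishes on the whole scheme $A$.

Multiplying $V'_0$ by a general section of $L$, we see that $A$ lies in a linear space $\Pi\cong\PP^d$ that contains no component of $A'$. The same argument places $A'$ in a linear space $\Pi'\cong\PP^{d'}$ that does not contain $\Gamma$. These spaces span $\PP^{k-1}$, so $\ell=\Pi\cap\Pi'$ is a line, and $\ell\not\subset C$.

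Since $C$ is cut out by quadrics, $\Delta=A\cap A'\subset\ell\cap C$ has length at most two. The ideal of $A'$ in $C$ is $\omega_A$, so $\chi(\O_{A'})=\chi(\O_A)$, and $\Delta$ has length $2\chi(\O_A)$. Since $C$ is connected, $\Delta$ has length two and $\chi(\O_A)=1$.

Let $p\in\Delta$. Both $T_pA$ and $T_pA'$ have dimension at least two, because the curves are non-reduced. They lie in $T_pC$, which has dimension at most three, and their intersection $T_p\Delta$ lies in $T_p\ell$. So both have dimension exactly two, and $T_p\Delta\neq0$. Thus $\Delta$ is supported at the single point $p$.

The curve $A$ is planar at $p$ and agrees with $C$ elsewhere, so $\omega_A$ is invertible. Its degree $-2\chi(\O_A)=-2$ is a multiple of $m$, so $m=2$. Hence $\Pi$ is a plane, and it lies in the embedded tangent space of $C$ at $p$.

This applies to every component. Each meets the rest of $C$ in only one point, so by connectedness all components pass through the same point $p$. Then $C$ lies in its embedded tangent space at $p$. This gives $k-1\le3$, a contradiction.
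\end{proof}

\subsection{Multiple lines}
Let $\PP=\PP(1,2,3)$, with coordinates $z,x,y$ of weights $1,2,3$. It has an $A_1$ point $P=\{z=y=0\}$ and an $A_2$ point $P'=\{z=x=0\}$. Let $C_0$ be the anticanonical curve $\{z^6=0\}$, with $H=\O(6)|_{C_0}$.

\begin{lemma}\label{multipleline}
If $C=k\Gamma$ for a line $\Gamma$, then $k=6$. Moreover there is a flat family of polarized curves over $\mathbb A^1$ with special fibre $(C_0,H)$ and all other fibres $(C,H)$.
\end{lemma}
\begin{proof}
The sheaves $\cL_j=\O_{W'}(-j\Gamma)/\O_{W'}(-(j+1)\Gamma)$ are line bundles on $\Gamma$, say of degrees $\delta_j$. Multiplication gives injections $\cL_i\otimes\cL_j\to\cL_{i+j}$, so $\delta_{i+j}\geq\delta_i+\delta_j$. Also $\cL_{k-1}=\omega_\Gamma$ has degree $-2$.

Let $j\geq1$ be the first index with $\delta_j\neq-1$. If $\delta_j\geq0$, then dividing $k-1$ by $j$ with remainder gives $\delta_{k-1}\geq-1$, which is false. So $\delta_j\le-2$. Then $\chi(\O_{(j+1)\Gamma})\le0$, which forces $j=k-1$.

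For $q\in\Gamma$, let $\psi_q(j)$ be the order of vanishing at $q$ of $\cL_1^{j}\to\cL_j$. Call $\psi_q(j)-\psi_q(j-1)\geq0$ the \emph{jump} of $q$ at $j$. We have shown:
\begin{equation}\label{jumps}
\text{the jumps at $j$ sum to $1$ for $2\le j\le k-2$, and to $0$ for $j=k-1$.}
\end{equation}
Since $k\geq6$, no jump at an index $j\le5$ exceeds one.

Jumps occur only at singular points $q$ of $W'$. Identify the curves of $W$ over $q$ with the simple roots of an ADE root system. Since $\Gamma$ is smooth, its strict transform $\widetilde\Gamma$ meets exactly one of these curves, transversally, and the corresponding fundamental weight $w$ is minuscule. Let $w_j$ be the minuscule or zero weight congruent to $-jw$ modulo the root lattice.

Then $Y_j=jw+w_j$ is the smallest cycle over $q$ for which $j\widetilde\Gamma+Y_j$ is relatively anti-nef. Relatively nef line bundles over a rational singularity are relatively generated, so near $q$ we have $\cL_j=\O(-j\widetilde\Gamma-Y_j)|_{\widetilde\Gamma}$. Hence
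\[
\psi_q(j)=(jY_1-Y_j,w)=j(w_1,w)-(w_j,w).
\]
In types $D$ and $E$ this produces a jump of at least two, as follows.
\begin{itemize}
\item If the class of $w$ has order two, then $\psi_q(2)=2(w,w)\geq2$.
\item For a spinor weight of $D_n$ with $n\geq5$ odd, $\psi_q(3)=(n-3)/2$ and $\psi_q(4)=n-2$.
\item For $E_6$, $\psi_q(2)=0$ and $\psi_q(3)=2$.
\end{itemize}
So $q$ has type $A_{n-1}$, and $w$ is the $i$th fundamental weight for some $i\le n/2$. The $a$th and $b$th fundamental weights have inner product $\min(a,b)-ab/n$, and we obtain
\[
\psi_q(j)=il-\min(i,\,nl-ij),\qquad l=\lceil ij/n\rceil.
\]

Let $q$ be the point that jumps at $2$. Then $\psi_q(2)=\max(0,3i-n)=1$, so $n=3i-1$ and $\psi_q(3)=i$. Thus $i\le2$. If $i=2$, then $\psi_q(4)=2$ and $\psi_q(5)=4$, which is impossible. So $q$ is an $A_1$ point, and $\psi_q(j)=\lfloor j/2\rfloor$.

The jump at $3$ therefore occurs at another point $q'$, which has $\psi_{q'}(2)=0$ and $\psi_{q'}(3)=\psi_{q'}(4)=1$. The first two equations give $n=4i-1$, and then $\psi_{q'}(4)=i$. So $q'$ is an $A_2$ point, and $\psi_{q'}(j)=\lfloor j/3\rfloor$. Both $q$ and $q'$ jump at $6$, so \eqref{jumps} forces $k=6$. Thus
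\[
\cL_j=\cL_1^{j}\bigl(\lfloor j/2\rfloor q+\lfloor j/3\rfloor q'\bigr)\quad(0\le j\le5),\qquad\deg\cL_1=-1.
\]

A linear projection $C\to\Gamma=\PP^1$ makes $\O_C$ a filtered $\O_{\PP^1}$-algebra with associated graded algebra $\bigoplus_{j\le5}\cL_j$, and $H$ is the pullback of $\O(1)$. The displayed formula also describes $\O_{C_0}$, graded by the power of $z$, as an algebra over $\PP^1$ via $(x^3:y^2)$. The Rees construction gives the required family.
\end{proof}

The bundles of ranks two and three in the next proof are of the kind studied in \cite{KKS}. The simple bundle is modelled on a mutation in a three-block collection on the sextic del Pezzo surface \cite{KN}.

\begin{lemma}\label{toric}
The curve $C_0$ carries a good bundle of rank five.
\end{lemma}
\begin{proof}
Write $\O(a)$ for the usual reflexive sheaves on $\PP$, and put $G_a=\O(a)|_{C_0}$. We have $H^{>0}(\O(a))=0$ for $a>-6$, and $H^1(G_a)=0$ for $a>0$. The sheaves $\O(2)$ and $\O(3)$ are generated by the sections $z^2,x$ and $z^3,xz,y$ respectively.

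\emph{Step 1. A simple bundle.} On the weighted projective stack consider the rank two bundle
\[
U=\Cok\bigl(\O(-1)\xrightarrow{(z,\,y,\,x^2)}\O e_0\oplus\O(2)e_2\oplus\O(3)e_3\bigr).
\]
The stabilizers $\mu_2$ and $\mu_3$ act trivially on its fibres. So $U$ descends to a bundle on $\PP$, with determinant $\O(6)$. On $\PP$ there is an exact sequence $0\to\O(3)\to U\to\O(3)\to0$. The first map is $e_3$, and the second sends $(e_0,e_2,e_3)$ to $(y,-z,0)$. Let $\varepsilon\in\End(U)$ be the resulting square-zero endomorphism, and put $B=\C[\varepsilon]$. Then $H^0(U)$ is a free $B$-module with basis $e_0,z^2e_2,xe_2$.

The resolution of $U$ shows that $\RHom(U,\O)=0$. It also shows that $\RHom(U,U)$ is computed by
\[
H^0(U)\oplus H^0(U(-2))\oplus H^0(U(-3))\xrightarrow{(z,\,y,\,x^2)}H^0(U(1)).
\]
The dimensions here are $6+2+1$ and $7$. The map is onto, because the quotient of $\bigoplus_nH^0(U(n))$ by $(z,y,x^2)$ is spanned by the $e_i$ and $xe_i$, and none of these has degree one. So $\RHom(U,U)=B$.

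Since $U$ is globally generated, the $B$-basis of $H^0(U)$ has no common zero. It defines an exact sequence $0\to\O\to U^{\oplus3}\to E_0\to0$ with $E_0$ locally free. The induced map $\RHom(U^{\oplus3},U)\to\RHom(\O,U)$ is an isomorphism. Hence $\RHom(E_0,U)=0$, and
\[
\RHom(E_0,E_0)=\RHom(E_0,\O)[1]=\C.
\]
By Serre duality $\Ext^1(E_0,E_0\otimes\omega_\PP)=0$, so $\End(E_0|_{C_0})=\C$. Put $E_1=E_0^\vee|_{C_0}\otimes H$. It has rank five and degree $12$, and $\End(E_1)=\C$.

\emph{Step 2. A good pair.} Near the $A_2$ point $P'$, the module $M=\O(2)$ fits into the standard exact sequences
\[
0\to M\to\O^2\to M^\vee\to0,\qquad0\to M\to M^\vee\oplus\O\to M\to0.
\]
So $\O^3$ is locally filtered by three copies of $M$, and this remains true on $C_0$. Local extensions globalize on a curve, and $G_2$ is invertible away from $P'$. Hence there is a rank three bundle $U'$ on $C_0$ filtered by three copies of $G_2$.

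Put $E_2=U|_{C_0}\oplus U'$, which has rank five and degree $12$. We claim that $(E_2,E_2)$ is a good pair. The bundle $E_2$ is filtered by copies of $G_2$ and $G_3$, and $E_2^\vee\otimes H$ is filtered by copies of $G_4$ and $G_3$. So $E_2$ is globally generated, and $H^1(E_2)=H^1(E_2^\vee\otimes H)=0$.

The kernel of $(z^2,x)\colon\O^2\to\O(2)$ is $\O(-2)$. The kernel of $(z^3,xz,y)\colon\O^3\to\O(3)$ is isomorphic to the kernel of $(z^2,x,y)\colon\O^2\oplus\O(-1)\to\O(2)$, so it is an extension of $\O(-1)$ by $\O(-2)$. Hence $\sK_{E_2}$ is filtered by copies of $G_{-1}$ and $G_{-2}$. Since $H^1$ is right exact on a curve, it remains to show that
\[
H^1(G_{-a}\otimes G_b)=0\qquad(a=1,2,\ \ b=3,4).
\]
The map $G_{-a}\otimes G_b\to G_{b-a}$ has kernel of finite length, and it is an isomorphism wherever one factor is invertible. For $(a,b)=(2,3)$ it is an isomorphism everywhere. In the other three cases it can fail to be onto at only one point. There, in the coordinates of the local cover, the images are as follows.
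\begin{itemize}
\item For $(1,3)$, at $P$, the image is generated by $(y,z)^2$, and misses only $1$.
\item For $(1,4)$, at $P'$, it is generated by $(x,z^2)(z,x^2)$, and misses only $1$.
\item For $(2,4)$, at $P'$, it is generated by $(z,x^2)^2$, and misses only $x$.
\end{itemize}
So the cokernel has length at most one. In these three cases $G_{b-a}$ is $G_2$ or $G_3$, which is globally generated and has $H^1=0$. The image therefore has $H^1=0$, and the claim follows.

\emph{Step 3.} For $n\gg0$, each $E_i\otimes H^n$ is an extension of its determinant by $\O^4$. The two determinants lie in the same component of $\Pic C_0$, and all such extensions are parametrized by a vector bundle over that component. So $E_1$ and $E_2$ belong to one irreducible family. By openness, its general member $E$ has $\End(E)=\C$ and forms a good pair with itself.
\end{proof}

\begin{proof}[Proof of \ref{goodexists}]
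Use induction on $k$. By \ref{five}, \ref{reduce} and \ref{linebundle}, we may assume that $k\geq6$ and that $C$ is a multiple line. Vector bundles on curves are unobstructed. So the bundle of \ref{toric} extends to the family of \ref{multipleline}, over an \'etale neighbourhood of $0\in\mathbb A^1$. By openness it is good on the nearby fibres, and these are isomorphic to $(C,H)$.
\end{proof}

\section{$\Q$-factoriality and MMAs}

\begin{lemma}\label{dichotomy}
Let $x$ be an isolated Gorenstein canonical 3-fold singularity, of embedding dimension $e$. If $e\le5$, then $x$ is a complete intersection. If $e\geq6$, then $x$ is not a complete intersection, and its general hyperplane section is minimally elliptic of degree $e-1\geq5$.
\end{lemma}
\begin{proof}
Gorenstein rings of codimension at most two are complete intersections. A general hyperplane section is Du Val or minimally elliptic \cite[2.6]{Reid1}, and it has embedding dimension $e-1$. If $e\geq6$, then by (E1) its degree and its multiplicity are both $k=e-1$. A complete intersection of codimension $k-2$ has multiplicity at least $2^{k-2}$, and this exceeds $k$.
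\end{proof}

Together with \ref{construction} and \ref{goodexists}, this proves \ref{rigid_intro}.

\begin{thm}\label{main}
Let $X$ be a Gorenstein 3-fold with isolated canonical singularities. Then the conditions in \ref{main_intro}\textup{(1)} are equivalent, and so are the conditions in \ref{main_intro}\textup{(2)}.
\end{thm}
\begin{proof}
We treat both parts together. The implication (a)$\Rightarrow$(b) is trivial, and (d)$\Rightarrow$(c) follows from \ref{IWthm}.

(b)$\Rightarrow$(d) Let $x$ be a singular point, and let $M$ be a rigid maximal Cohen--Macaulay module over $\O_{X,x}$ in part (1), or over $\widehat\O_{X,x}$ in part (2). In both cases its completion is rigid and has torsion determinant. By \ref{dichotomy}, the embedding dimension at $x$ is four or five. If it is four, then $M$ is free by \ref{Dao}. If it is five, then $M$ is free by \ref{canonicalsimple} and \ref{ci}.

(c)$\Rightarrow$(a) The factoriality statements are part of \ref{IWthm}. Suppose that some point $x$ is not a complete intersection. By \ref{rigid_intro}, the direct factor $\uCM\widehat\O_{X,x}$ of $\overline{\Dsg(X)}$ contains a non-zero rigid object with class zero. By \ref{Thomason} this object lies in $\Dsg(X)$. So neither $\Dsg(X)$ nor $\overline{\Dsg(X)}$ is rigid-free.
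\end{proof}

\begin{thm}\label{MMA}
Let $f\colon Y\to\Spec R$ be a projective birational morphism of Gorenstein 3-folds, where $Y$ has isolated canonical singularities. Suppose that $Y$ is derived equivalent to a ring $\Lambda$. Then the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is an MMA of $R$.
\item $f$ is crepant, and $Y$ is l.c.i.\ and $\Q$-factorial.
\item $f$ is crepant, and $Y$ is l.c.i.\ and locally factorial.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[1.5]{IW}, $f$ is crepant if and only if $\Lambda\in\CM R$, and in that case $\Lambda\cong\End_R(M)$ for a modifying module $M$. Each of the three conditions implies this, so we may assume it. By \cite[4.1, 4.2]{IW}, we have $\Dsg(\Lambda)\simeq\Dsg(Y)$, and $\Lambda$ has isolated singularities. So by \cite[1.3]{IW}, $\Lambda$ is an MMA if and only if $\Dsg(Y)$ is rigid-free. Now apply \ref{main}.
\end{proof}

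\begin{cor}
Let $\Spec R$ be a Gorenstein 3-fold with isolated canonical singularities. Then every modifying $R$-module is projective if and only if $R$ is a locally factorial local complete intersection. In particular, if $R$ has a point of multiplicity at least five, then it has a non-projective modifying module.
\end{cor}
\begin{proof}
By \cite[2.9]{IW}, every modifying module is projective if and only if $\uCM R$ is rigid-free. Now apply \ref{main}. For the last statement, the hyperplane section theorem used in \ref{dichotomy} shows that a point of embedding dimension at most five has multiplicity at most four.
\end{proof}

\begin{thebibliography}{CDMO}
\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps, I}, Birkh\"auser, 1985.
\bibitem[Au]{Aus} M.~Auslander, \emph{Functors and morphisms determined by objects}, Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 1--244.
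\bibitem[ADS]{ADS} M.~Auslander, S.~Ding and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra 156 (1993), 273--317.
\bibitem[AS]{AS} L.~L.~Avramov and L.-C.~Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra 204 (1998), 684--710.
\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.
\bibitem[Bu]{Buch} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, AMS, 2021.
\bibitem[BW]{BW} J.~Burke and M.~E.~Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. 367 (2015), 3323--3370.
\bibitem[CFHR]{CFHR} F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.
\bibitem[CD]{CD} O.~Celikbas and H.~Dao, \emph{Asymptotic behavior of Ext functors for modules of finite complete intersection dimension}, arXiv:1004.0294.
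\bibitem[Ce]{Ces} K.~\v{C}esnavi\v{c}ius, \emph{Grothendieck--Lefschetz for vector bundles}, Algebr. Geom. 7 (2020), 503--511.
\bibitem[CDMO]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. 811 (2024); arXiv:2208.03277.
\bibitem[D1]{Dao1} H.~Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010), 1021--1030.
\bibitem[D2]{Dao2} H.~Dao, \emph{Picard groups of punctured spectra of dimension three local hypersurfaces are torsion-free}, Compos. Math. 148 (2012), 145--152; arXiv:1004.0471.
\bibitem[E]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem[G]{Gul} T.~H.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974), 167--183.
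\bibitem[HPR]{HPR} D.~Happel, U.~Preiser and C.~M.~Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Lecture Notes in Math. 832, Springer, 1980, 280--294.
\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{Singular derived categories of $\Q$-factorial terminalizations and maximal modification algebras}, Adv. Math. 261 (2014), 85--121; arXiv:1108.4518.
\bibitem[K]{Kahn} C.~P.~Kahn, \emph{Reflexive modules on minimally elliptic singularities}, Math. Ann. 285 (1989), 141--160.
\bibitem[KKS]{KKS} J.~Karmazyn, A.~Kuznetsov and E.~Shinder, \emph{Derived categories of singular surfaces}, J. Eur. Math. Soc. 24 (2022), 461--526.
\bibitem[KN]{KN} B.~V.~Karpov and D.~Yu.~Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998), 429--463.
\bibitem[Lau]{Laufer} H.~B.~Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. 99 (1977), 1257--1295.
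\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.
\bibitem[LW]{LW} G.~Leuschke and R.~Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. 181, AMS, 2012.
\bibitem[M]{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.
\bibitem[NV]{NV} A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.
\bibitem[PS]{PS} A.~J.~Parameswaran and V.~Srinivas, \emph{A variant of the Noether--Lefschetz theorem: some new results on unique factorisation domains}, J. Algebraic Geom. 3 (1994), 81--115.
\bibitem[R1]{Reid1} M.~Reid, \emph{Canonical 3-folds}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 273--310.
\bibitem[R2]{Reid2} M.~Reid, \emph{Chapters on algebraic surfaces}, IAS/Park City Math. Ser. 3, AMS, 1997, 3--159.
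\bibitem[S]{St} J.~H.~M.~Steenbrink, \emph{Semicontinuity of the singularity spectrum}, Invent. Math. 79 (1985), 557--565.
\bibitem[T]{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.
\bibitem[V]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004, 749--770.
\bibitem[Wah]{Wahl} J.~Wahl, \emph{Equations defining rational singularities}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 231--263.
\bibitem[Wal]{Walker} M.~E.~Walker, \emph{Chern characters for twisted matrix factorizations and the vanishing of the higher Herbrand difference}, arXiv:1404.0352.
\end{thebibliography}

\end{document}
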